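# Pushing force and self-locking of a confined elastic column

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an elastic column pushed upwards in a rigid cylinder with Coulomb friction at the wall, a standard continuum model of a confined granular material. The three-dimensional problem reduces exactly to a nonlocal Janssen equation with a maximum principle. Below a critical friction coefficient, the pushing force grows exponentially with height, at a rate given by a Bessel equation and always larger than Janssen's. Above it, the force diverges at a finite height. These results are proved for a top covered by a flexible sheet. The exponential lower bound and the impossibility of sliding are also proved for a free top. With aging friction, the divergence leads to permanent blocking below a nonzero driving velocity.

---

The resistance of a granular material driven through a pipe or a die is largely set by wall friction. Its usual description is Janssen's balance of forces on a slice [1], which also accounts for measurements with moving walls [2]. Ovarlez, Kolb and Clément [3] pushed a column of beads of height $H$ up a tube of radius $R$, and described the force by the inverted Janssen law

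$$F_J=\frac{\pi\varrho gR^3}{2K\mu}\left(e^{2K\mu H/R}-1\right).\tag{1}$$

Here $\varrho$ is the density, $\mu$ the wall friction coefficient and $K$ the stress redirection parameter. By letting $\mu$ age logarithmically in (1), they explained why the blocking force rises at low velocity.

Equation (1) assumes that the wall pressure is $K$ times the mean vertical stress at the same depth. Elasticity needs no such closure. Evesque and de Gennes [4] obtained a Janssen profile for an elastic column whose screening length is much larger than $R$. Schillinger and Malla [5] computed the stresses in a top-loaded column with Fourier–Bessel series, imposing friction by iteration. Ovarlez and Clément [6,7] simulated the pushing experiment with finite elements and, at $\mu=0.2$, found no appreciable departure from (1). To our knowledge, it has not been established how fast the elastic force really grows, or whether it stays finite. Here we answer both questions.

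The material is homogeneous, isotropic and linearly elastic, with Poisson ratio $0<\nu\le1/2$. We set $K=\nu/(1-\nu)$. The measured values $K=1.08\pm0.05$ [3] and $1.02\pm0.07$ [6] are close to the incompressible case $K=1$. Lengths are in units of $R$, and the depth $y$ runs from $0$ to $H$. The piston is rigid and smooth, so $u_y=\sigma_{ry}=0$ at $y=H$ in its frame. The wall imposes $u_r=0$ and exerts a pressure $p(y)$ and a downward shear $\tau(y)$.

At the top, $\sigma_{yy}=0$ and either $u_r=0$ or $\sigma_{ry}=0$. The first case is a *covered top*, realized by a weightless, flexible, inextensible sheet attached to the material. The second is a *free top*. The top is covered unless stated otherwise. A *sliding state* is an axisymmetric equilibrium of finite energy with $p\in L^2$, $p\ge0$ and $\tau=\mu p$.

Let $j_1<j_2<\dots$ be the positive zeros of $J_1$, and let $w=J_0(\xi)/J_1(\xi)$. The results involve the function

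$$b(\xi)=\frac{1+K}{2}\,\xi^2(1+w^2)-\xi w=2K+2\sum_n\left[t_n+(1+K)t_n^2\right],\qquad t_n=\frac{\xi^2}{j_n^2-\xi^2}.\tag{2}$$

The second form is derived below. It shows that $m(x)=b(x)/x$ has $m''>0$ on $(0,j_1)$ and diverges at both ends. We call its minimum $m(x_c)=1/\mu_c$. For $\mu\le\mu_c$, we call $x$ the root in $(0,x_c]$ of

$$x=\mu\,b(x).\tag{3}$$

We prove the following four statements.

**(i)** For each $H$ there is a threshold $\mu_*(H)\in(\mu_c,\infty]$. There is exactly one sliding state for $0<\mu<\mu_*$, and none for $\mu\ge\mu_*$. The force $F$ increases continuously with $\mu$. If $\mu_*$ is finite, $F$ diverges like $(\mu_*-\mu)^{-1}$.

**(ii)** For $0<\mu\le\mu_c$ and every $H$, with $\theta=x/x_c$,

$$\frac{(1-\theta)e^{xH}-1-\theta^2}{2K\mu+2\theta x}\;\le\;\frac{F}{\pi\varrho g}\;\le\;\frac{e^{xH}-1}{2K\mu}.\tag{4}$$

**(iii)** For tall columns,

$$\mu_*(H)=\mu_c+\frac{\pi^2\mu_c^2\,m''(x_c)}{2H^2}+O(H^{-3}).\tag{5}$$

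**(iv)** With a free top and large $H$, any sliding state with $\mu<\mu_c$ has $F\ge c(\mu,K)\,\varrho g\,e^{xH}$. No sliding state exists when $\mu$ exceeds a value with the same expansion (5).

Since $b(x)>2K$, the true rate $x$ always exceeds Janssen's rate $2K\mu$. The ratio $F/F_J$ therefore grows exponentially with $H$ for $\mu<\mu_c$. From $\sum j_n^{-2}=1/8$ we get $x=2K\mu\,[1+K\mu^2/2+O(\mu^4)]$. Thus (4) proves Janssen's law, with relative error $O(\mu)$, when $\mu\to0$ at fixed $\mu H$. At $\mu=0.2$ the two rates differ by about 2% or less, consistently with [6]. For $K=1$, tabulated Bessel functions give $x_c\approx1.7$ and $\mu_*\approx0.55+2.6/H^2$. Law (1) has no counterpart of this threshold.

We first derive the equation that replaces Janssen's. Set $\Phi(y)=\int_0^y\tau$. Vertical balance gives

$$F=\pi\left[\varrho gH+2\Phi(H)\right].$$

The stresses do not depend on the shear modulus, which we take equal to $1/2$. Without gravity, Navier's equations have the classical Papkovich–Neuber solutions

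$$u_r=\xi\left[rJ_0(\xi r)-wJ_1(\xi r)\right]e^{\xi y},\qquad u_y=\left[(\xi w-4+4\nu)J_0(\xi r)+\xi rJ_1(\xi r)\right]e^{\xi y}.\tag{6}$$

Their divergence is $-2(1-2\nu)\xi J_0(\xi r)e^{\xi y}$, so the stresses have a limit at $\nu=1/2$. At $r=1$ they give $u_r=0$ and

$$\tau=2(1-\nu)\xi J_1(\xi)e^{\xi y},\qquad p=\xi J_1(\xi)\left[\xi(1+w^2)-2(1-\nu)w\right]e^{\xi y}=b(\xi)\,\tau/\xi .$$

Combine $\xi=\pm iq$ so that $\Phi=\sin qy$. Then $u_r$ and $\sigma_{yy}$ vary as $\sin qy$, while $u_y$ and $\sigma_{ry}$ vary as $\cos qy$. All end conditions hold for $q=q_n=(n+\frac12)\pi/H$, $n\ge0$. Gravity adds a state of uniaxial strain with wall pressure $K\varrho gy$. The equilibrium under a given $\tau$ is unique, so superposition gives

$$p=K\varrho gy+B\Phi,\qquad B\sin q_ny=b(iq_n)\sin q_ny .$$

Let $\mathcal V$ be the space of functions $h$ on $[0,H]$ with $h'\in L^2$ and $h(0)=0$. Sliding states correspond exactly to nondecreasing solutions $\Phi\in\mathcal V$ of

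$$\mathcal M_\mu\Phi\equiv\Phi'-\mu B\Phi=\mu K\varrho gy .\tag{7}$$

Janssen's closure amounts to replacing $B$ by the number $2K$.

The key fact is that $B-2K$ is a positive mixture of diffusion steps. Put $v=\xi w$. The recurrences and product formula for Bessel functions [8] give $\xi^2(1+w^2)=2v-\xi v'$ and $v=2-2\sum t_n$. These yield the second form of (2), and also

$$b=\tfrac{1+K}2\,(v-\xi v')-\tfrac{1-K}2\,v .$$

For the last term we have

$$v(iq)=\frac{qI_0}{I_1}=2+2\sum_n\int_0^\infty(1-e^{-tq^2})\,j_n^2e^{-j_n^2t}\,dt .$$

For the first term, direct differentiation shows that $q(I_0^2-I_1^2)-I_0I_1-I_1^2/2q$ has derivative $3I_1^2/2q^2$. Hence

$$(v-\xi v')\big|_{\xi=iq}=\frac12+\frac32\int_0^1\left[\frac{I_1(qr)}{rI_1(q)}\right]^2dr,\qquad\frac{I_1(qr)}{rI_1(q)}=\prod_n\left[r^2+\frac{(1-r^2)j_n^2}{j_n^2+q^2}\right].$$

Each factor is a completely monotone function of $q^2$, equal to $1$ at $q=0$. So is the integral over $r$. By Bernstein's theorem [9], such a function is an average of exponentials $e^{-tq^2}$. Therefore

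$$b(iq)=2K-\int_0^\infty(1-e^{-tq^2})\,d\lambda(t)\tag{8}$$

for a nonzero positive measure $\lambda$. The same formulas give $b(iq)=-\frac{1-K}2q+O(1)$.

Let $A=-d^2/dy^2$, with a Dirichlet condition at $0$ and a Neumann condition at $H$. By (8),

$$B=2K+\mathcal L,\qquad\mathcal L=\int_0^\infty(e^{-tA}-1)\,d\lambda(t).$$

We write $\mathcal L_\delta$ for this integral restricted to $t>\delta$. As $\delta\to0$, $\mathcal L_\delta h$ converges in $L^2$ if $h\in\mathcal V$, and at every interior point if $h$ is smooth. This defines $\mathcal L$ on sums of such functions.

Let $\tilde h$ be the extension of $h$ that is odd about $0$ and even about $H$. At interior points near which $h$ is smooth, the method of images gives

$$\mathcal Lh(y)=\mathrm{p.v.}\!\int_{\mathbb R}N(y-y')\,[\tilde h(y')-h(y)]\,dy'.\tag{9}$$

The kernel $N$ is a mixture of Gaussians, so it is positive and decreases with $|s|$. Explicitly,

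$$N(s)=\tfrac12\sum_nj_n\left[(1+K)j_n|s|-1-3K\right]e^{-j_n|s|}.$$

Indeed, termwise integration of this series against $1-\cos qs$ returns $2K-b(iq)$ in the form (2). In particular, $N(s)$ lies between two positive multiples of $se^{-j_1s}$ for $s\ge1$.

Let $B_\infty$ be the corresponding operator on the whole line, without images. It satisfies $B_\infty y=2Ky$, and $B_\infty e^{\xi y}=b(\xi)e^{\xi y}$ for $|\mathrm{Re}\,\xi|<j_1$.

We now establish (i), apart from the inequality $\mu_*>\mu_c$. The method is the usual link between maximum principles and principal eigenvalues [10], developed for nonlocal operators with drift in [11]. Brackets denote the $L^2$ product.

Suppose $h(0)\le0$, so that $h_+=\max(h,0)$ belongs to $\mathcal V$. Since $e^{-tA}$ preserves order, $\mathcal L_\delta h_+\ge1_{h>0}\,\mathcal L_\delta h$. Letting $\delta\to0$ along a subsequence gives the Kato-type inequality

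$$\mathcal M_\mu h_+\le1_{h>0}\,\mathcal M_\mu h\quad\text{a.e.}\tag{10}$$

Put $\Lambda=1+2K\mu$ and $\mathcal P=\mathcal M_\mu+\Lambda=d/dy-\mu\mathcal L+1$. On $\mathcal V$ we have $\langle\mathcal Ph,h\rangle\ge\|h\|^2$, so $\mathcal P$ is injective. It differs from $d/dy+\mu\frac{1-K}2\sqrt A$ by a compact map $\mathcal V\to L^2$. If $h'=\sum a_n\cos q_ny$, then

$$\langle h',\sqrt A\,h\rangle=\frac12\sum_{l,n}a_la_n\,\frac{1+(-1)^{l+n}}{q_l+q_n}\ge0,$$

because $1/(q_l+q_n)=\int_0^\infty e^{-q_ls}e^{-q_ns}ds$. The Lax–Milgram lemma and the Fredholm alternative then show that $G=\mathcal P^{-1}:L^2\to\mathcal V$ is bounded. It is compact on $L^2$ and norm-continuous in $\mu$. It has three further properties.

First, $G$ preserves positivity. If $\mathcal Ph\le0$, then $\mathcal Ph_+\le0$ by (10), and pairing with $h_+$ gives $h_+=0$.

Second, if $f\ge0$ is nonzero, then $h=Gf$ is positive almost everywhere. Indeed, almost everywhere on $\{h=0\}$ we have $h'=0$ and $\mathcal Lh>0$, which is incompatible with $\mathcal Ph\ge0$.

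Third, $G$ preserves the closed cone $\mathcal C$ of nonnegative nondecreasing functions. The flow $e^{-tA}$ preserves $\mathcal C$, since the derivative solves the heat equation with the two boundary conditions exchanged. So does the map

$$(d/dy+\kappa)^{-1}f=\int_0^ye^{-\kappa s}f(y-s)\,ds .$$

The operator $G_\delta=(d/dy-\mu\mathcal L_\delta+1)^{-1}$ is a convergent Neumann series in these maps, with $\kappa=1+\mu\lambda((\delta,\infty))$. It thus preserves $\mathcal C$. Finally $\|G_\delta\|\le1$, so $G_\delta f-Gf=\mu G_\delta(\mathcal L_\delta-\mathcal L)Gf\to0$.

The spectral radius of the compact operator $\Lambda G$ is continuous in $\mu$. It vanishes at $\mu=0$, where $G$ is a Volterra operator. We define $\mu_*$ as the first value at which it equals $1$, and set $\mu_*=\infty$ if there is none. For $\mu<\mu_*$,

$$\mathcal M_\mu^{-1}=\sum_{n\ge0}(\Lambda G)^nG$$

preserves both positivity and $\mathcal C$. Hence (7) has a unique solution, which is continuous in $\mu$ and has $p=\Phi'/\mu\ge0$. For $\mu_1<\mu_2<\mu_*$ we have $\mathcal M_{\mu_2}(\Phi_2-\Phi_1)=(\mu_2-\mu_1)p_1\ge0$, so $F$ increases with $\mu$. With (10) we also obtain a comparison principle for $\mu<\mu_*$:

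$$h(0)\le0\ \text{ and }\ \mathcal M_\mu h\le0\quad\Longrightarrow\quad h\le0 .\tag{11}$$

Suppose $\mu_*$ is finite. The Krein–Rutman theorem [12] states that a positive compact operator on $L^2$ with nonzero spectral radius has a nonnegative adjoint eigenvector for that radius. Thus $\Lambda G^*\phi_*=\phi_*$ at $\mu_*$, and $\phi_*>0$ a.e. by the second property. It follows that $\langle\phi_*,\mathcal M_{\mu_*}h\rangle=0$ for all $h\in\mathcal V$. Taking for $h$ a solution of (7) at any $\mu$ gives

$$(\mu_*-\mu)\,\langle\phi_*,p\rangle=\mu_*K\varrho g\,\langle\phi_*,y\rangle>0 .\tag{12}$$

This excludes sliding states for $\mu\ge\mu_*$.

As $\mu\uparrow\mu_*$, the identity $\Phi=G(\Lambda\Phi+\mu K\varrho gy)$ gives $\|p\|\le CF$. Hence (12) forces $F\to\infty$. Every weak limit of $p/F$ is nonnegative with integral $1/(2\pi\mu_*)$, so it has a positive product with $\phi_*$. By (12), $(\mu_*-\mu)F$ stays between two positive constants.

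Next we prove (ii). Let $\psi$ be a combination of $1$, $y$ and exponentials, and let $U(t,y)$ be its heat flow on the whole line. Suppose $U(t,0)\ge0$ and $\partial_yU(t,H)\ge0$ for all $t$. The maximum principle for the heat equation gives $e^{-tA}\psi\le U$, hence $B\psi\le B_\infty\psi$. If both boundary signs are reversed, so is this inequality.

For the upper bound, take

$$\psi=\frac{\varrho g}2\left[\frac{e^{xy}-1}{2K\mu}-y\right].$$

By (3), $\psi'-\mu B_\infty\psi=\mu K\varrho gy$. Both boundary quantities are nonnegative, because $x>2K\mu$. So (11) gives $\Phi\le\psi$, which is the upper bound in (4), as long as $\mu<\mu_*$. That bound stays finite up to $\mu_c$, whereas $F$ diverges at $\mu_*$. Therefore $\mu_*>\mu_c$, which completes (i).

For the lower bound, put $Q=2K\mu+2\theta x$ and $\psi=\frac12\varrho g\,(\chi/Q-y)$, where

$$\chi=e^{xy}-1+\theta^2(1-e^{-x_cy})-\left(\theta e^{xH}+\theta^2e^{-x_cH}\right)e^{x_c(y-H)}.$$

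Since $\mu b(x_c)\le x_c$, we have $\chi'-\mu B_\infty\chi\le2K\mu+2\theta^2x_c=Q$. Hence $\psi'-\mu B_\infty\psi\le\mu K\varrho gy$.

At $y=0$, the heat flow of $\chi$ is at most $e^{x^2t}-1-\theta^2(e^{x_c^2t}-1)$, which is nonpositive by convexity. At $y=H$, its slope is $xe^{xH}(e^{x^2t}-e^{x_c^2t})\le0$. So (11) gives $\Phi\ge\psi$. Since $\chi(H)\ge(1-\theta)e^{xH}-1-\theta^2$, this proves (4).

We turn to the locking threshold (iii). For $\mu$ slightly above $\mu_c$, the equation $m(\xi)=1/\mu$ has two complex roots $\bar x\pm i\omega$ near $x_c$, with

$$\omega^2=\frac{2(\mu-\mu_c)}{\mu_c^2\,m''(x_c)}+O\big((\mu-\mu_c)^2\big).\tag{13}$$

The column locks when half a period of the resulting oscillation fits inside it. The same mechanism gives the Brunet–Derrida shift of front velocities [13].

To control the ends, fix $x_c<\gamma_0<\gamma<j_1$. Then $N(s+d)\le Ce^{-\gamma d}N(s)$ for $s\ge1$ and $d\ge0$. Suppose a function $E(t)$ satisfies

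$$E\ge0\ \text{on }(0,a/2),\qquad E\ge c_1>0\ \text{on }(1,2),\qquad E\ge-C_1e^{\gamma_0t}\ \text{for all }t>0 .\tag{14}$$

The interval $(1,2)$ then outweighs the tail $t>a/2$, provided $a$ exceeds a constant depending only on $C_1/c_1$ and $K$:

$$\int_0^\infty N(s+t)E(t)\,dt\ge\tfrac12c_1N(s+2)\quad\text{for all }s>0.\tag{15}$$

Below, $a$ is a large fixed constant, and $\omega$ is taken small afterwards. The constants $c,C$ do not depend on $a$, $\omega$ or $H$.

Suppose first that $a\le H\le\pi/\omega-2a$. Take $\psi=e^{\bar xy}\sin\omega(y+a)$, and let $\Psi$ be its restriction to $[0,H]$. Since $\psi'=\mu B_\infty\psi$, formula (9) gives

$$\mathcal M_\mu\Psi(y)=\mu\int_{y'\notin[0,H]}N(y-y')\,(\psi-\tilde\Psi)(y')\,dy' .$$

The function $\psi$ is positive on $[-a/2,H+a/2]$, where $\psi'/\psi\ge\bar x-2/a\ge\bar x/2$. At each end $y_0\in\{0,H\}$ the sine is at least $2\omega a/\pi$. So at a distance $t$ beyond that end, both $|\psi|$ and $|\tilde\Psi|$ are at most $(1+t)e^{\bar xt}\psi(y_0)$. Consequently $E=(\psi-\tilde\Psi)/\psi(y_0)$ obeys (14) at both ends. By (15), $\mathcal M_\mu\Psi\ge\varepsilon$ for some $\varepsilon>0$.

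As $\Psi'>0$, we also have $\mathcal M_{\mu'}\Psi\ge\varepsilon\mu'/\mu$ for every $\mu'\le\mu$. By (11), one multiple of $\Psi$ bounds the solutions for all $\mu'<\min(\mu,\mu_*)$. Since $F$ diverges at $\mu_*$, we conclude that $\mu<\mu_*$.

Suppose next that $H\ge\pi/\omega+a$. For $\phi,\Phi\in\mathcal V$, integration by parts gives

$$\phi(H)\Phi(H)=\langle\phi,\mathcal M_\mu\Phi\rangle+\langle S,\Phi\rangle,\qquad S=\phi'+\mu B\phi .\tag{16}$$

Now take $\psi=\omega^{-1}e^{-\bar x(y-a)}\sin\omega(y-a)$. Let $\phi=\psi$ on the lobe $[a,a+\pi/\omega]$ and $\phi=0$ elsewhere, so that $0\le\phi\le C$. We claim that

$$S\ge0\ \text{ on }(0,H),\qquad S(y)\ge cN(y-a+2)\ \text{ for }y>a .\tag{17}$$

Inside the lobe, $S=\mu\int N(y-y')(\tilde\phi-\psi)(y')\,dy'$. Just beyond either end of the lobe, $\psi$ is negative over a length $\pi/\omega$. The negative images of $\phi$ lie in $y'<-a$ and $y'>2H+a$. So $E=\tilde\phi-\psi$ obeys (14) at the upper end, and $e^{\bar x\pi/\omega}E$ obeys it at the lower end. Then (15) gives (17) there.

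Outside the lobe, $S=\mu\mathcal L\phi\ge0$ because $e^{-tA}\phi\ge0$. For $y$ below the lobe, the interval $(a+1,a+2)$ contributes at least $cN(y-a)$ to (9). The negative images are at least $y+a$ away, and remove at most $Ce^{-2\gamma a}N(y-a)$. This proves (17).

For a sliding state, the left side of (16) would vanish and the right side would be positive. Hence $\mu\ge\mu_*$. The two cases place $\mu_*$ between the friction coefficients for which $\pi/\omega=H+2a$ and $\pi/\omega=H-a$. With (13), this proves (5).

We now remove the cover and prove (iv). Under the same $\tau$, the free and covered equilibria differ by a field with no shear on the wall. This field separates into modes $u_r\propto J_1(j_nr)$, $u_y\propto J_0(j_nr)$. The uniform mode vanishes, since the difference carries no vertical load.

For $j=j_n$, put $Z=j(H-y)$, $L=jH$ and

$$\Theta=Z\sinh Z-L\tanh L\,\cosh Z ,$$

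with primes on $\Theta$ denoting $d/dZ$. With the vertical axis $z$ pointing up, the mode has $\sigma_{zz}=-\Theta J_0(jr)$ and $\sigma_{rz}=\Theta'J_1(jr)$. At the wall, $\sigma_{rr}=\Theta''J_0(j)$. Its radial and vertical displacement amplitudes are

$$X=\frac{(1-\nu)\Theta''+\nu\Theta}{j},\qquad W=\frac{(1-\nu)\Theta'''-(2-\nu)\Theta'}{j}.$$

By Betti's reciprocity, the coefficient of $J_1(jr)$ in the top shear of the covered state is $2\int\tau W\,dy\,/\,[J_0(j)X(L)]$. We cancel this shear with the mode, and integrate by parts using $W=0$ at the piston. The wall pressure for the free top is then $p=K\varrho gy+B\Phi+\delta p$, where

$$\delta p(y)=-\sum_n\frac{j_n\Theta_n''}{\frac12\sinh2L_n+L_n}\int_0^H(\Theta_n+K\Theta_n'')\,\Phi\,dy' .$$

Both $|\Theta|$ and $|\Theta''|$ are at most $C(1+jy)e^{L-jy}$. For $1\le y\le H$ and nondecreasing $\Phi$, it follows that

$$|\delta p(y)|\le CN(y)\int_0^HN(y'+1)\,\Phi(y')\,dy'\le CN(y)\int_a^HN(y'-a+2)\,\Phi(y')\,dy'.$$

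In the last step we assumed $H\ge a+1$ and bounded $\Phi$ on $(0,a)$ by its values on $(a,a+1)$.

Consider a free-top sliding state at any friction coefficient $\mu_1\ge\mu$. It satisfies

$$\mathcal M_\mu\Phi=(\mu_1-\mu)p+\mu(K\varrho gy+\delta p)\ge\mu(K\varrho gy+\delta p).$$

Let $\phi\in\mathcal V$ vanish on $(0,a)$ and satisfy $0\le\phi\le C$ and (17). Then $\mu\langle\phi,|\delta p|\rangle\le Ce^{-\gamma a}\langle S,\Phi\rangle$. For large $a$, (16) therefore gives

$$\phi(H)\,\Phi(H)\ge\mu K\varrho g\,\langle\phi,y\rangle .\tag{18}$$

With the lobe used above, $\phi(H)=0$ and (18) is impossible. This proves locking for the free top.

For $\mu<\mu_c$, we allow the constants to depend on $\mu$. Take $\psi=e^{-x(y-a)}-e^{-x_c(y-a)}$ and $\phi=\psi_+$. Here

$$\psi'+\mu B_\infty\psi=[x_c-\mu b(x_c)]\,e^{-x_c(y-a)}\ge0 .$$

Above $y=a$, $\psi$ is negative and $E=\tilde\phi-\psi$ obeys (14) as before. For large $H$, $\psi$ decreases near the piston. So $e^{x(H-a)}E$ obeys (14) beyond the piston, with lower bound $-2e^{xt}$. Hence (17) holds again. As $\phi(H)\le e^{-x(H-a)}$, inequality (18) gives $F\ge c\varrho ge^{xH}$ and completes (iv).

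Finally, we consider the stick-slip regime, with a covered top. We keep the model of [3] and replace (1) by the elastic force. During a stick phase the load is $F_{\min}+kVt$, where $k$ is the stiffness of the probe and $V$ the driving velocity. The static coefficient ages as $\mu_s(t)=\mu_0+\beta_s\log_{10}(1+t/t_0)$. Slip occurs when the load first reaches $F(\mu_s(t))$.

Law (1) gives $F_{\max}\sim t^\alpha$ up to a logarithm, with $\alpha=2KH\beta_s/\ln10$. For $\alpha<1$, the column then always ends up slipping, however small $V$ is.

In the elastic column with $\mu_s<\mu_c$, (4) shows that $\ln F_{\max}=x(\mu_s)H+O(1)$. The exponent carried by the leading term is $\alpha=(dx/d\mu)\,H\beta_s/\ln10$, and

$$\frac{dx}{d\mu}=\frac{b(x)}{1-\mu b'(x)}>2K .$$

This exponent is larger than Janssen's, and diverges like $(\mu_c-\mu_s)^{-1/2}$.

Moreover, if $\mu_0<\mu_*<\infty$, then $\mu_s$ reaches $\mu_*$ at a finite time $t_*$. Assume $F_{\min}<F(\mu_0)$ and define

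$$V_c=\min_{0<t<t_*}\frac{F(\mu_s(t))-F_{\min}}{kt}.$$

By (i), the ratio is continuous and positive, and diverges at both ends of the interval. Hence $V_c>0$. For $V<V_c$ the load never catches up with the threshold, and the column is permanently blocked, for any aging rate $\beta_s>0$. With $\mu_s\approx0.17$ and $\beta_s\approx0.018$, as in [3], reaching $t_*$ would take more than twenty decades of aging. The effect therefore concerns rougher walls than theirs.

In conclusion, the inverted Janssen law is the small-friction limit of an exact nonlocal equation. For an elastic column the true growth rate is the root of (3), and the exponential law gives way to self-locking at the threshold (5). For a free top we have proved the lower bound and the locking, but not existence or the upper bound. Throughout, we assumed small strains and contact along the whole wall, and imposed no yield criterion in the bulk. For $K=1$, the mode (6) at $\xi=x_c$ already carries vertical tension near the wall. Cohesionless grains should thus yield before they lock in this way, and a cohesive packing or a rubber plug would be the natural test of (5).
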